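\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathfrak s}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Herstein's Lie Map Conjectures in Characteristic 2]{Herstein's Lie Map Conjectures for Rings with Involution in Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the characteristic $2$ case of Herstein's Lie map conjectures for prime rings with involution. If the central closures have dimension greater than $64$, possibly infinite, then every isomorphism between noncentral Lie ideals of skew elements, taken modulo their centers, is induced by an associative $*$-isomorphism, and every derivation of such a Lie ring is induced by an associative derivation. The involutions may be of either kind, and no idempotents are assumed. The statement on isomorphisms fails in dimension $64$.
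\end{abstract}

\keywords{Lie isomorphism, Lie derivation, prime ring, involution, characteristic 2, generalized polynomial identity}

\maketitle

\section{Introduction}

Let $A$ and $A'$ be rings with involution, and let $K$ and $K'$ be their Lie rings of skew elements. A $*$-isomorphism from $A$ onto $A'$ restricts to an isomorphism from $K$ onto $K'$. In 1961, Herstein \cite{H} posed the converse problem. His conjectures say that, for simple or prime rings that are not of small dimension, the isomorphisms and derivations of $K$, of $[K,K]$, and of $[K,K]$ modulo its center come from associative maps, up to central summands. In characteristic not $2$, Martindale \cite{Mar} treated rings with idempotents. Following Bre\v sar's work on rings without involution \cite{B93}, the idempotents were removed by Beidar, Martindale and Mikhalev \cite{BMM94}, and the conjectures were then proved by Beidar, Bre\v sar, Chebotar and Martindale \cite{BBCM}, using functional identities. See \cite{Bs} for a survey.

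These results exclude characteristic $2$. There the Lie ideals were studied by Montgomery \cite{Mon} and by Lanski and Montgomery \cite{LM}, but the general results on Lie maps known to us concern rings without involution. Herstein and Kleinfeld \cite{HK} considered maps preserving both commutators and cubes. Chebotar \cite{Ch} described Lie isomorphisms between prime rings that satisfy no generalized polynomial identity. Bezushchak, Kashuba and Zelmanov \cite{BKZ} described Lie isomorphisms of $[A,A]$ in the presence of three orthogonal full idempotents. Our purpose is to solve the problem for rings with involution.

Let $A$ be a prime ring with involution, $Q$ its symmetric Martindale ring of quotients, $C$ its extended centroid, and $C_0=\{c\in C: c^*=c\}$. We write $\ov x=x+C$ for $x\in Q$. A {\em Lie ideal} of $K$ is an additive subgroup $L\subseteq K$ with $[K,L]\subseteq L$, and it is {\em noncentral} if $\ov L\ne 0$. By $C_0[L]$ we denote the subring of $Q$ generated by $C_0$ and $L$. Objects attached to $A'$ carry a prime.

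\begin{definition}\label{dst}
An isomorphism of Lie rings $\alpha:\ov L\to \ov{L'}$ is {\em standard} if there is a $*$-isomorphism of rings $\varphi:C_0[L]\to C_0'[L']$ with $\alpha(\ov x)=\ov{\varphi(x)}$ for all $x\in L$. A derivation $\delta$ of the Lie ring $\ov L$ is {\em standard} if there is a derivation $d$ of the ring $C_0[L]$, commuting with $*$, with $\delta(\ov x)=\ov{d(x)}$ for all $x\in L$.
\end{definition}

The maps $\alpha$ and $\delta$ are only assumed to be additive. For the simple rings covered by our theorem, $\varphi$ maps $A$ onto $A'$ and $d$ preserves $A$.

Section \ref{s2} collects facts on matrix algebras and gives a counterexample in dimension $64$. In Section \ref{s3} we prove a lifting theorem for Lie homomorphisms whose image satisfies no generalized polynomial identity. Section \ref{s4} deals with Lie ideals. The main result, Theorem \ref{tmain}, is obtained in Section \ref{s5}: in characteristic $2$, all isomorphisms $\ov L\to\ov{L'}$ and all derivations of $\ov L$ are standard, provided that $L$ and $L'$ are noncentral and
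$$\dim_C AC>64,\qquad \dim_{C'}A'C'>64.$$
In place of functional identities, we transport an identity between inner derivations and read it as an equality of tensors. The other tools are Amitsur's Lemma, Martindale's Theorem on generalized polynomial identities, and the hermitian ideals of McCrimmon and Zelmanov.

\section{Notation and Examples}\label{s2}

From now on all rings satisfy $2A=0$. They need not be unital. Thus $[x,y]=xy+yx$, and the operator $D_x=[x,\,\cdot\,]$ satisfies $D_x^2=D_{x^2}$. For a ring $A$ with involution we put
$$K(A)=\{x: x^*=x\},\qquad T(A)=\{x+x^*:x\in A\},\qquad \s(A)=[T(A),T(A)].$$
The subring generated by a set $L$ is $\langle L\rangle$, and $\g^{(n)}$ is the $n$th derived ring of a Lie ring $\g$. Let $F$ be an algebraically closed field of characteristic $2$.

\begin{example}\label{emat}
Consider the following algebras $S$ with involution, where $n\ge5$.
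\begin{enumerate}
\item[(a)] $S=M_n(F)$ with the transposition. Here $\s(S)$ consists of the symmetric matrices with zero diagonal.
\item[(b)] $S=M_n(F)$, $n$ even, with indices $\pm1,\dots,\pm n/2$ and the symplectic involution $e_{ij}^*=e_{-j,-i}$. Here $T(S)$ is spanned by the elements $x_{ij}=e_{ij}+e_{-j,-i}$, and $\s(S)$ consists of all $(a_{ij})\in T(S)$ with $\sum_{i>0}a_{ii}=0$.
\item[(c)] $S=M_n(F)\times M_n(F)^{\rm op}$ with the exchange involution. Here $\s(S)\cong\mathfrak{sl}_n(F)$.
\end{enumerate}
In each case $\s(S)$ is perfect and its proper ideals consist of scalars; see \cite[Theorem 8.1]{CS} for (a) and \cite{Leb} for (b), while (c) is classical. Also, $\s(S)$ generates $S$. For instance, in (b) we have $x_{ij}x_{jk}=e_{ik}$ when $|i|,|j|,|k|$ are distinct, and the other cases are alike.
\end{example}

We call an $F$-algebra $S$ with involution {\em split} in either of two cases. In the first, $S$ is spanned by the operators $w\mapsto (v,w)u$ on a space $V$ with a nondegenerate symmetric bilinear form, and $*$ is the adjoint. In the second, $S=S_1\times S_1^{\rm op}$ with the exchange involution, where $S_1$ is defined in the same way from a nondegenerate pairing of $V$ with another space. The {\em rank} of $S$ is $\dim V$. A split algebra has no nontrivial $*$-ideals. If its rank is at least $5$, it is a directed union of algebras from Example \ref{emat}. If $e\in S+F$ is a symmetric idempotent and $f=1+e$, then $eSe$ and $fSf$ are split, and their ranks add up to that of $S$.

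\begin{lemma}\label{lsplit}
Let $S$ be split of rank at least $5$.
\begin{enumerate}
\item[{\rm (a)}] $\s(S)$ is perfect, generates $S$, and has its proper ideals inside $F$.
\item[{\rm (b)}] If the rank is at least $9$, there is a nonzero idempotent $e\in\s(S)$ such that $T(eSe)$ is solvable and $(1+e)S(1+e)$ has rank at least $5$.
\item[{\rm (c)}] If $\gamma\in S$ and $\gamma r+(\gamma r)^*$ is central for all $r\in S$, then $\gamma=0$.
\item[{\rm (d)}] Let $0\ne f\in S+F$ be a symmetric idempotent. A linear endomorphism of the $(S,fSf)$-bimodule $Sf$ which is self-adjoint for the form $u^*v$ is a scalar from $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) These properties pass to directed unions.

(b) In the first case, $V$ has a nondegenerate alternating subspace of dimension $4$. This is clear in type (b), and in type (a) we take the vectors of $F^5$ with coordinate sum zero. Let $e$ be the orthogonal projection onto it. In the symplectic algebra $eSe\cong M_4(F)$ we have $e=[x_{1,-2},x_{-2,1}]$ and $T(eSe)^{(2)}=Fe$. In the second case, take $e=[e_{12},e_{21}]$, so that $T(eSe)\cong\mathfrak{gl}_2(F)$ is solvable.

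(c) Otherwise $\gamma S$ contains a minimal right ideal $I$. For $a\in I$, the central element $a+a^*$ has rank at most $2$, so it is zero. Then $ars=s^*(ar)^*=s^*ar=asr$ for all $r,s\in S$. Hence $I$ annihilates the commutator ideal, which is $S$. This is impossible.

(d) In the first case $Sf\cong V\otimes fV$, and a bimodule endomorphism is scalar because it commutes with the rank one operators on both factors. In the second case we get a pair of scalars, and self-adjointness makes them equal.
\end{proof}

\begin{example}\label{ecube}
Lie ideals need not be closed under cubes. In Example \ref{emat}\,(b), let $\zeta\ne1$ be a cube root of $1$. Then $x=x_{11}+\zeta x_{22}+\zeta^2x_{33}$ lies in $\s(S)$, and $x^3$ does not.
\end{example}

The next example explains our dimension bound.

\begin{example}\label{etri}
Let $A=M_8(F)$ with the symplectic involution, and let $L=\s(A)$. The elements $x_{ij}$, $i\ne\pm j$, generate $L$. They are the images, in the natural representation, of the root vectors of the simply connected Chevalley algebra $\mathfrak d$ of type $D_4$. The algebra $\mathfrak d$ has dimension $28$ and a center of dimension $2$, while $\ov L$ is simple of dimension $26$. Thus $\ov L=\mathfrak d/Z(\mathfrak d)$, and triality gives an automorphism of $\ov L$ with
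$$\ov{x_{12}}\mapsto\ov{x_{34}}\mapsto \ov{x_{3,-4}}.$$
The three matrices have square zero. A ring automorphism inducing this map would therefore send $x_{12}$ to $x_{34}$ and $x_{34}$ to $x_{3,-4}$. But $x_{12}x_{34}=0$ and $x_{34}x_{3,-4}=e_{3,-3}$. So this automorphism is not standard.
\end{example}

\section{Lie Homomorphisms with Thick Image}\label{s3}

In this section $C$ is any field of characteristic $2$, $Q_0$ is a unital $C$-algebra, and $\Lambda$ is either $C$ or the ring of dual numbers $C[\eps]$. The latter is needed for derivations; for $\Lambda=C$, read $\eps=0$. Put $Q=Q_0\otimes_C\Lambda$ and $\ov Q=Q/\Lambda$. Commutators and squares are well defined in $\ov Q$.

Elements of a free $\Lambda$-module are called {\em independent} if they are linearly independent modulo $\eps$. They then belong to a basis. A map has {\em finite rank} if its values lie in a finitely generated submodule. A tensor $\xi=\sum a_i\otimes b_i$ acts by $\xi(x)=\sum a_ixb_i$.

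\begin{definition}
An additive subgroup $M$ of $Q_0$ is {\em thick} if no nonzero $\xi\in Q_0\otimes_CQ_0$ has finite rank on $M$. This depends only on the image of $M$ in $Q_0/C$. A subgroup of $Q$ or $\ov Q$ is {\em thick} if its reduction modulo $\eps$ is.
\end{definition}

If $\xi\in Q\otimes_\Lambda Q$ has finite rank on a thick subgroup, then $\xi=0$. Indeed, reduction modulo $\eps$ gives $\xi=\eps\xi_1$, and the same reasoning then applies to $\xi_1$. We refer to this argument as {\em reducing twice}. The aim of this section is the following theorem.

\begin{theorem}\label{tlift}
Let $A$ be a ring with involution. Let $L\subseteq J\subseteq K(A)$ be additive subgroups such that $[J,L]\subseteq L$ and $x^2,xyx\in J$ for all $x,y\in J$. If $\alpha:L\to\ov Q$ is a Lie homomorphism with thick image, then there is a unique ring homomorphism $\varphi:\langle L\rangle\to Q$ with $\ov{\varphi(x)}=\alpha(x)$ for all $x\in L$.
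\end{theorem}

The first ingredient is a form of Amitsur's results on generalized identities \cite{Am}. We include the proof, whose first paragraph is the familiar argument for locally linearly dependent operators (see \cite{BS}). A {\em generalized polynomial} is an element of the free product $Q_0*_CC\langle X_1,X_2,\dots\rangle$.

\begin{lemma}\label{lgen}
Let $M\subseteq Q_0$ be thick and a vector space over an infinite subfield $k$ of $C$. If generalized polynomials $f_1,\dots,f_n$ are linearly independent, then so are their values at some elements of $M$.
\end{lemma}

\begin{proof}
Let $V\subseteq Q_0$ be a finite-dimensional subspace. Choose $z_0\in M$ for which the map $V\otimes V\to Q_0/V$, $\xi\mapsto\xi(z_0)$, has maximal rank, and let $\xi_1(z_0),\dots,\xi_r(z_0)$ be a basis of its image. Suppose $\xi(z_0)\in V$. For $z\in M$ and $0\ne\lambda\in k$, the elements
$$\xi_1(z_0+\lambda z),\ \dots,\ \xi_r(z_0+\lambda z),\ \xi(z)$$
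are dependent modulo $V$, by maximality. As $k$ is infinite, this also holds for $\lambda=0$. So $\xi$ has finite rank on $M$, and $\xi=0$. The map is thus injective.

Starting from any finite-dimensional $V_0$, choose such an element $z_j$ for $V_{j-1}$ and put $V_j=V_{j-1}+V_{j-1}z_jV_{j-1}$. By induction, evaluation at $z_1,z_2,\dots$ is injective on the generalized polynomials with coefficients in $V_0$ and of degree at most $1$ in each variable. By linearization, no nonzero generalized polynomial vanishes on $M$. Apply this to $\sum_{\pi\in S_n}f_{\pi(1)}Y_1f_{\pi(2)}\cdots Y_{n-1}f_{\pi(n)}$, where the $Y_i$ are new variables. This polynomial is nonzero, and it vanishes whenever the values of the $f_i$ are dependent.
\end{proof}

The second ingredient concerns the module $\mathcal P$ of operators on $\ov Q$ of the form $P=\sum_j D_{a_j}D_{b_j}+D_c$ with $a_j,b_j,c\in\ov Q$. We call $\sum_j a_j\wedge b_j\in\bigwedge^2\ov Q$ the {\em symbol} of $P$. The next lemma shows that it is determined by the restriction of $P$ to any thick subgroup.

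\begin{lemma}\label{lsym}
Let $M\subseteq\ov Q$ be thick. If $P\in\mathcal P$ has finite rank on $M$, then $P=0$ and its symbol is zero. If $D_c$ has finite rank on $M$, then $c=0$. An operator in $\mathcal P$ with zero symbol equals $D_c$ for some $c\in\ov Q$.
\end{lemma}

\begin{proof}
After choosing representatives in $Q$, the operator $P$ is induced by
$$\sum_j(a_jb_j\otimes1+a_j\otimes b_j+b_j\otimes a_j+1\otimes b_ja_j)+c\otimes1+1\otimes c.$$
If $P$ has finite rank on $M$, this tensor is zero. Projecting to $\ov Q\otimes\ov Q$ shows that the symbol is zero. Likewise, $c\otimes1=1\otimes c$ forces $c\in\Lambda$. The last assertion follows from $D_aD_a=D_{a^2}$.
\end{proof}

The Lie algebra $\ov Q$ acts on $\bigwedge^2\ov Q$ by $q\cdot(a\wedge b)=[q,a]\wedge b+a\wedge[q,b]$. If $P$ has symbol $\omega$, then $[D_q,P]\in\mathcal P$ has symbol $q\cdot\omega$. A $\Lambda$-linear functional $\chi$ on $\ov Q$ defines the contraction $\iota_\chi(a\wedge b)=\chi(a)b+\chi(b)a$. For fixed $\omega=\sum a_j\wedge b_j$ and all $q$,
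\begin{equation}\label{econ}
\iota_\chi(q\cdot\omega)\equiv[q,\iota_\chi\omega]\quad\mbox{modulo the span of the $a_j$ and $b_j$.}
\end{equation}

The third ingredient comes from Jordan theory. Let $SJ$ be the smallest additive subgroup of $\mathbb F_2\langle X_1,X_2,\dots\rangle$ containing the $X_i$ and closed under $a^2$ and $aba$, and let $*$ be the reversal of words. A theorem of McCrimmon and Zelmanov \cite{MZ}, valid over any ring of scalars, states that the free special quadratic Jordan algebra $SJ$ has a nonzero ideal $H$ which is {\em hermitian}:
$$h_1\cdots h_n+h_n\cdots h_1\in H\quad\mbox{for all $n$ and all $h_i\in H$.}$$
The use of such ideals to extend Jordan homomorphisms is due to McCrimmon \cite{Mc}. We need the following consequence.

\begin{lemma}\label{leat}
For every $n$ there is a nonzero $p\in SJ$ such that $wp+pw^*\in SJ$ for all $w\in\mathbb F_2\langle X_1,X_2,\dots\rangle$ of degree at most $n$.
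\end{lemma}

\begin{proof}
Let $H_0=H$, and let $H_{j+1}$ be spanned by all $hgh$ with $h,g\in H_j$. These are the derived ideals of $H$. They are ideals of $SJ$, and they are nonzero because the free algebra is a domain. The identity
$$x\,hgh=(xhg+ghx)h+g(hxh)$$
gives $X_iH_{j+1}\subseteq H_jH_j$. Hence $wp\in\langle H\rangle$ for $p\in H_n$, and so $wp+(wp)^*\in H$.
\end{proof}

We now adopt the hypotheses of Theorem \ref{tlift}. For the moment, assume also that $A$ is an algebra over an infinite subfield $k$ of $C$, that $J$ and $L$ are subspaces, and that $\alpha$ is $k$-linear. Let $J_1$ be the set of all $x\in J$ such that
$$\alpha D_x=D_y\alpha\quad\mbox{on $L$}$$
for some $y\in\ov Q$. This $y$ is unique by Lemma \ref{lsym}, and we denote it by $\alpha(x)$. Then $J_1$ is a subspace containing $L$. It is closed under squares, hence under commutators, and the extended map $\alpha$ is $k$-linear and preserves both.

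We want to show that $J_1$ is closed under cubes, which $L$ need not be (Example \ref{ecube}). This is the purpose of the next lemma. An {\em $\alpha$-derivation} is an additive map $\tau:L\to\ov Q$ such that
\begin{equation}\label{eder}
\tau D_z+D_{\alpha z}\tau=D_{\tau z}\alpha\quad\mbox{for all $z\in L$.}
\end{equation}
The proof begins by separating the terms of a sum. Amitsur's Lemma is applied to inner derivations for a similar purpose in \cite[Section 3]{BG}.

\begin{lemma}\label{lkey}
Let $x_1,x_2,x_3\in J_1$ have independent images $g_i=\alpha(x_i)$. If $\alpha$-derivations $\tau_i$ satisfy $\sum_{i=1}^3 D_{g_i}\tau_i=0$, then each $\tau_i$ equals $D_{c}\alpha$ for some $c\in\ov Q$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\tau=\tau_3$. Let $W$ be the group of all triples $u=(u_1,u_2,u_3)\in J_1^3$ such that $\sum D_{\alpha u_i}\tau_i=P\alpha$ for some $P\in\mathcal P$, and let $\omega(u)$ be the symbol of $P$. The map $\omega$ is well defined and additive. For $z\in L$, \eqref{eder} gives
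$$\sum_i D_{\alpha[z,u_i]}\tau_i=\Big([D_{\alpha z},P]+\sum_iD_{\alpha u_i}D_{\tau_iz}\Big)\alpha.$$
Hence $W$ is stable under the componentwise action of $L$, and
\begin{equation}\label{eom}
\omega([z,u])=\alpha z\cdot\omega(u)+\sum_i\alpha u_i\wedge\tau_iz.
\end{equation}

We have $(x_1,x_2,x_3)\in W$. Take $v,w\in L$ and put
$$a_i=[w,x_i],\qquad a=[[a_1,a_2],[a_1,a_3]],\qquad b=[v,a].$$
Acting on $(x_1,x_2,x_3)$ by $w$, then by $a_1$, and then by $[a_1,a_2]$, we get $(0,0,a)\in W$. Therefore $(0,0,b)$ and $(0,0,[a,b])$ lie in $W$ too. Denote the values of $\omega$ at these triples by $\omega_a,\omega_b,\omega_{[a,b]}$.

We can choose $v,w$ so that $\alpha a,\alpha b,\alpha[a,b]$ are independent. To see this, work modulo $\eps$, represent the $g_i$ in $Q_0$, and extend $1,g_1,g_2,g_3$ to a basis. The generalized polynomials $A_i=[X,g_i]$ generate a free algebra, since $Xg_{i_1}\cdots Xg_{i_m}$ occurs in $A_{i_1}\cdots A_{i_m}$ and in no other word in the $A_i$. So $f=[[A_1,A_2],[A_1,A_3]]$ satisfies $f^2\ne0$. The polynomials $1$, $f$, $[Y,f]$ and $[f,[Y,f]]=[Y,f^2]$ are then nonzero and homogeneous of different degrees, and Lemma \ref{lgen} applies.

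Apply $\omega$ to the Jacobi identity $[z,[a,b]]+[[z,a],b]+[[z,b],a]=0$, written in the third component. By \eqref{eom},
\begin{multline*}
\alpha[a,b]\wedge\tau z+\alpha b\wedge\tau[z,a]+\alpha a\wedge\tau[z,b]\\
=\alpha z\cdot\omega_{[a,b]}+[\alpha z,\alpha a]\cdot\omega_b+[\alpha z,\alpha b]\cdot\omega_a.
\end{multline*}
Contract with a functional equal to $1$ at $\alpha[a,b]$ and to $0$ at $\alpha a$ and $\alpha b$. By \eqref{econ}, we find $P\in\mathcal P$ such that $\tau+P\alpha$ has finite rank.

For each $z\in L$, \eqref{eder} now shows that $(D_{\tau z}+[D_{\alpha z},P])\alpha$ has finite rank. By Lemma \ref{lsym}, $D_{\tau z}=[D_{\alpha z},P]$, and the symbol $\omega_0$ of $P$ satisfies $\alpha z\cdot\omega_0=0$. By \eqref{econ}, $z\mapsto[\alpha z,\iota_\chi\omega_0]$ has finite rank for every $\chi$. So all contractions of $\omega_0$ vanish, and $\omega_0=0$. Thus $P=D_c$ for some $c$, whence $\tau z=[c,\alpha z]$.
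\end{proof}

\begin{proof}[Proof of Theorem \ref{tlift}]
In Steps 1--4 we keep the additional assumption on $k$. Call $x\in J_1$ {\em regular} if $\alpha(x),\alpha(x)^2,\alpha(x)^4,\alpha(x)^8$ are independent. By Lemma \ref{lgen}, $L$ has regular elements. In any finite-dimensional subspace of $J_1$ containing one, they form a dense Zariski open set.

\smallskip
{\em Step 1: cubes.} Let $x$ be regular and let $y\in Q$ represent $\alpha(x)$. Left and right multiplication by $x$ commute, so we have the operator identity
\begin{equation}\label{e7}
D_x^7=D_{x^4}D_{x^3}+D_{x^2}D_{x^5}+D_xD_{x^6}.
\end{equation}
Indeed, both sides send $z$ to $\sum_{i=0}^7x^izx^{7-i}$. Evaluate \eqref{e7} on $L$, apply $\alpha$, and add the same identity for $y$. For the $\alpha$-derivations $\tau_n=\alpha D_{x^n}+D_{y^n}\alpha$ we obtain
$$D_{y^4}\tau_3+D_{y^2}\tau_5+D_y\tau_6=0.$$
Put $(g_1,g_2,g_3)=(\ov{y^4},\ov{y^2},\ov y)$. By Lemma \ref{lkey}, the maps $\tau_3,\tau_5,\tau_6$ equal $D_{h_1}\alpha,D_{h_2}\alpha,D_{h_3}\alpha$ for some $h_i\in\ov Q$. In particular $x^3\in J_1$ and $\alpha(x^3)=\ov{y^3}+h_1$. Squaring gives $h_3=h_1^2$.

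By Lemma \ref{lsym}, $\sum D_{g_i}D_{h_i}=0$ and $\sum g_i\wedge h_i=0$. Contracting with functionals dual to the $g_i$ gives $h_i=\sum_jc_{ij}g_j$ with $c_{ij}=c_{ji}\in\Lambda$. As the $g_i$ commute, the first equality becomes $\sum c_{ii}g_i^2=0$, so $c_{11}=0$ by regularity. Comparing the coefficients of $g_1$ in $h_3=h_1^2$ gives $c_{13}=c_{12}^2$. With $q=c_{12}$, we arrive at
\begin{equation}\label{eq}
\alpha(x^3)=\ov{y^3+qy^2+q^2y}=\ov{(y+q)^3}.
\end{equation}
Thus $\alpha(x)$ has exactly one representative whose cube represents $\alpha(x^3)$.

By density, $x^3\in J_1$ for all $x\in J_1$. The coefficient of $\lambda$ in $(x+\lambda z)^3$ is $[x^2,z]+xzx$, so $xzx\in J_1$ for all $x,z\in J_1$.

\smallskip
{\em Step 2: a linear lift.} Choose a $k$-linear map $x\mapsto\hat x$ from $J_1$ to $Q$ lifting $\alpha$. For regular $x$, let $q(x)$ be the scalar in \eqref{eq} for $y=\hat x$. Let $E_0\subseteq J_1$ be a finite-dimensional subspace containing a regular element. Choose independent $1,v_1,\dots,v_m\in Q_0$ whose $\Lambda$-span contains $\hat x$ and $\hat x^2$ for all $x\in E_0$. By Lemma \ref{lgen}, there are $x_1,x_2\in L$ such that the elements
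$$1,\quad v_j,\quad \hat x_i,\quad [v_j,\hat x_i],\quad [\hat x_1,\hat x_2],\quad \hat x_i^2\qquad(i=1,2;\ 1\le j\le m)$$
are independent. Hence there are functionals $\chi_1,\chi_2$ on $\ov Q$ with $\chi_i(\hat x)=0$ and $\chi_i(\hat x^2)=\lambda_i^2$ for all $x=x_0+\lambda_1x_1+\lambda_2x_2$ in $E=E_0\oplus kx_1\oplus kx_2$.

The functions $p_i(x)=\chi_i\big(\alpha(x^3)+\ov{\hat x^3}\big)$ are cubic forms on $E$ with coefficients in $\Lambda$. By \eqref{eq}, $p_i(x)=\lambda_i^2q(x)$ for regular $x$. So $\lambda_2^2p_1=\lambda_1^2p_2$ as polynomials, and $p_1=\lambda_1^2\ell$ for a linear form $\ell$. Then $q=\ell$ on a dense set. Consequently the linear lift $\rho(x)=\hat x+\ell(x)$ satisfies $\alpha(x^3)=\ov{\rho(x)^3}$ on all of $E$.

By the uniqueness in Step 1, the lifts obtained from different $E_0$ are compatible. They define a $k$-linear lift $\rho:J_1\to Q$ of $\alpha$. Linearizing the formula for cubes, we get
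\begin{equation}\label{eU}
\rho(xzx)\equiv\rho(x)\rho(z)\rho(x)\pmod\Lambda\qquad(x,z\in J_1).
\end{equation}

\smallskip
{\em Step 3: $\rho$ is a Jordan homomorphism.} Write $U_xu=xux$. By \eqref{eU}, $\rho U_x$ and $U_{\rho x}\rho$ differ by a map of finite rank. Let $m=\rho(x)\rho(z)\rho(x)$ and $\rho(xzx)=m+\mu$, where $\mu\in\Lambda$. Since $U_{xzx}=U_xU_zU_x$, the map $(U_{m+\mu}+U_m)\rho$ has finite rank. By thickness,
$$\mu(m\otimes1+1\otimes m)+\mu^2(1\otimes1)=0.$$
So $\mu=0$ whenever $1$ and $m$ are independent. This is an open condition on $(x,z)$, and it is satisfied somewhere by Lemma \ref{lgen}. As $\mu$ depends polynomially on $(x,z)$, it is always zero. The same argument with $U_{x^2}=U_x^2$ gives $\rho(x^2)=\rho(x)^2$. Hence $\rho$ commutes with the evaluation of every element of $SJ$.

\smallskip
{\em Step 4: the associative extension.} Let $w$ be a polynomial over $\mathbb F_2$ without constant term, and suppose $w(x_1,\dots,x_n)=0$ with $x_i\in L$. Applying the involution of $A$ gives $w^*(x_1,\dots,x_n)=0$. Let $b$ and $b^\circ$ be the values of $w$ and $w^*$ at $\rho(x_1),\dots,\rho(x_n)$. Take $p$ from Lemma \ref{leat}, and rename the variables of $w$ so that they do not occur in $p$. Since $wp+pw^*\in SJ$, Step 3 shows that $bp+pb^\circ$ vanishes on $\rho(L)$.

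Over a field, this generalized polynomial is zero only if $b\otimes1=1\otimes b^\circ$, that is, only if $b=b^\circ$ is a scalar. Using Lemma \ref{lgen} and reducing twice, we get $b\in\Lambda$. The same conclusion for $wX_{n+1}$ gives $b\rho(L)\subseteq\Lambda$, so $b=0$ by thickness. Therefore $\rho|_L$ extends to a homomorphism $\varphi:\langle L\rangle\to Q$.

Let $\varphi_1$ be another $k$-linear homomorphism lifting $\alpha$. For $x,z\in L$ we have $\alpha[x^3,z]=[\ov{\varphi_1(x)^3},\alpha z]$, so $\varphi_1(x)^3$ represents $\alpha(x^3)$. By Step 1, $\varphi_1=\varphi$ on the regular elements, which span $L$.

\smallskip
{\em Step 5: the general case.} Let $k=\mathbb F_2(t)$. Tensor $A$, $J$ and $L$ with $k$ over $\mathbb F_2$, replace $Q$ by $Q\otimes_CC(t)$, and extend $\alpha$ $k$-linearly. The image remains thick, as one sees by expanding a tensor in a $C$-basis of $C(t)$. We obtain a homomorphism $\varphi:\langle L\rangle\to Q\otimes_CC(t)$ lifting $\alpha$. It is unique, because every such homomorphism extends $k$-linearly. It is therefore unchanged by the substitution $t\mapsto t^2$, so its values lie in $Q$.
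\end{proof}

\section{Lie Ideals in Prime Rings with Involution}\label{s4}

We return to the notation of the introduction. In this section $A$ is a prime ring with involution, $\dim_CAC>64$, and $L$ is a noncentral Lie ideal of $K$. The ring $A$ is {\em GPI} if it satisfies a nonzero identity from $Q*_CC\langle X_1,X_2,\dots\rangle$. We use three standard facts from \cite[Chapters 2, 4 and 6]{BMM}.

\begin{enumerate}
\item[(M1)] If $a_1,\dots,a_n\in Q$ are linearly independent over $C$, there are $u_l,v_l\in A$ with $\sum_l u_la_1v_l\ne0$ and $\sum_l u_la_iv_l=0$ for $i>1$.
\item[(M2)] If $A$ is not GPI, then $A$ is thick in the $C$-algebra $Q$.
\item[(M3)] If $A$ is GPI, then $AC$ is primitive with nonzero socle $S_0$, and the associated division algebra is central and finite-dimensional over $C$. For any algebraically closed field $F\supseteq C_0$, the algebra $S_0\otimes_{C_0}F$ is split.
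\end{enumerate}

In (M3), the two cases of the definition of a split algebra correspond to $C=C_0$ and $C\ne C_0$, and our assumption says that the rank is at least $9$. The socle $S_0$ is an ideal of $Q$ with zero left and right annihilators, and its centralizer is $C$.

\begin{lemma}\label{lthick}
If $A$ is not GPI, then $L$ is thick in $Q$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality of functions of $r\in A$ up to a map of finite rank. We first show that $\xi(r)\equiv\eta(r^*)$, with $\xi,\eta\in Q\otimes_CQ$, implies $\xi=0$. Otherwise, forming $\sum_l u_l\xi(v_lr)$ as in (M1) and multiplying on the right by a suitable element of $A$, we reach
$$arb\equiv\sum_jc_jr^*d_j$$
with $a\ne0$, $0\ne b\in A$, independent $c_j$ and nonzero $d_j$. The sum is not empty by (M2). For $s\in A$, compare the result of substituting $rbs$ for $r$ with that of multiplying on the right by $sb$. By (M2), $\sum c_js^*b^*\otimes d_j=\sum c_j\otimes d_jsb$. So $d_1sb\in\sum Cd_j$ for all $s$, contrary to (M2).

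Now suppose that $\xi=\sum a_i\otimes b_i$, with $a_1\ne0$ and independent $b_i$, has finite rank on $L$. For $x\in L$ we have $[x,r+r^*]\in L$, so $\xi([x,r])\equiv\xi([x,r^*])$. By the first paragraph,
$$\sum a_ix\otimes b_i=\sum a_i\otimes xb_i.$$
Hence $a_1L\subseteq\sum Ca_i$. The same argument then applies to $a_1\otimes1$ and gives $a_1x\otimes1=a_1\otimes x$. Thus $L\subseteq C$, a contradiction.
\end{proof}

\begin{lemma}\label{lheart}
Let $A$ be GPI and $F$ be as in {\rm (M3)}. Put $\s=\s(S_0\otimes_{C_0}F)$ and $\g=(C_0L+C_0)\otimes_{C_0}F$. If $x\in Q\otimes_{C_0}F$ is symmetric and $[x,\s]\subseteq F$, then $x\in F$. Moreover, $\s\subseteq\g$, and the image of $\s$ is the smallest nonzero ideal of $\g/F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lsplit}\,(a), $x$ commutes with $[\s,\s]=\s$, hence with $S_0$. So it is a symmetric element of $C\otimes_{C_0}F$, that is, $x\in F$.

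Let $N\not\subseteq F$ be a space of symmetric elements with $[\s,N]\subseteq N$. Then $N\cap\s$ is an ideal of $\s$ containing $[\s,N]\not\subseteq F$, so $\s\subseteq N$. It remains to check that $[\s,\g]\subseteq\g$. Write $C=C_0+C_0c$ and take a nonzero ideal $I$ of $A$ with $cI\subseteq A$. Then $S_0\subseteq CI\subseteq C_0A$, and so $T(S_0)\subseteq C_0K$.
\end{proof}

The next lemma is in the spirit of \cite{Mon, LM}. We prove it in the form we need.

\begin{lemma}\label{lid}
Let $N$ be a nonzero ideal of the Lie ring $\ov L$.
\begin{enumerate}
\item[{\rm (a)}] No nonzero element of $C_0\ov K$ commutes with $N$.
\item[{\rm (b)}] An additive map $\lambda:N\to C_0\ov L$ with $\lambda[x,n]=[x,\lambda n]$ for all $x\in\ov L$, $n\in N$ is the multiplication by an element of $C_0$.
\item[{\rm (c)}] $\langle L\rangle$ contains a nonzero ideal of $A$.
\item[{\rm (d)}] $[L,T(I)]\not\subseteq C$ for every nonzero $*$-ideal $I$ of $A$.
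\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $A$ is not GPI, so that Lemma \ref{lsym} applies to $\ov L$. Since $N\supseteq[n,\ov L]$ for $n\in N$, the $C$-span of $N$ is infinite-dimensional. If $q$ commutes with $N$, then $D_qD_n=0$ on $\ov L$. So $q\wedge n=0$ for all $n\in N$, and $q=0$.

For $\lambda$ as in (b) and $a,b\in N$, we have $D_{\lambda b}D_a=D_bD_{\lambda a}$ on $\ov L$, so $a\wedge\lambda b=b\wedge\lambda a$. If $a,b$ are independent, this gives $\lambda a\in Ca+Cb$. Varying $b$, we get $\lambda a=c_aa$, and the same equality shows that $c_a=c$ does not depend on $a\neq 0$. Since $ca\in C_0\ov L$, we have $(c+c^*)a=0$, so $c\in C_0$.

Suppose next that $A$ is GPI. In Lemma \ref{lheart} choose $F$ uncountable and of cardinality greater than $\dim_{C_0}Q$. The $F$-span $FN$ contains the image $\ov\s$ of $\s$, which gives (a). If $\sum c_in_i=0$ with $c_i\in C_0$ and $n_i\in N$, then
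$$\Big[\sum c_i\lambda n_i,n\Big]=\Big[\sum c_in_i,\lambda n\Big]=0\qquad(n\in N).$$
By (a), $\lambda$ therefore extends to a linear $\g$-module map $FN\to\g/F$. It preserves the perfect ideal $\ov\s$. The endomorphisms of this simple module form a division algebra of dimension less than $|F|$, so $\lambda$ acts on $\ov\s$ as some $c\in F$. Then $(\lambda+c)(FN)$ commutes with $\ov\s$ and is zero. As $\lambda(N)\subseteq C_0\ov L$, we have $c\in C_0$.

(c) For $x,z\in L$ and $r\in A$,
$$[x^2,r^*]=[x,rx+xr^*]+[x,r+r^*]x\in\langle L\rangle.$$
Hence $r[x^2,z]=[x^2,rz]+[x^2,r]z\in\langle L\rangle$, and similarly $[x^2,z]r\in\langle L\rangle$. By linearization, $Au+uA\subseteq\langle L\rangle$ for all $u\in[[L,L],L]$. By (a), this last group is not commutative, so it contains $u,v$ with $uv\ne0$. Then $0\ne AuvA\subseteq\langle L\rangle$.

(d) By (a), applied to the Lie ideal $T(I)$, it suffices to show that $T(I)\not\subseteq C$. If $T(I)=0$, then $I$ is commutative. If $0\ne T(I)\subseteq C$, then $r^*T(I)r\subseteq T(I)$ gives $r^*r\in C$ for $r\in I$, and $r^2+(r+r^*)r+r^*r=0$ is a quadratic equation over $C$. In both cases $\dim_CAC\le4$, which is excluded.
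\end{proof}

\section{Isomorphisms and Derivations of Lie Ideals}\label{s5}

Let $(A,L)$ and $(A',L')$ both be as in Section \ref{s4}. We treat two situations together.
\begin{enumerate}
\item[(I)] $\alpha:\ov L\to\ov{L'}$ is an isomorphism. We put $\Lambda_0=C_0'$ and $\eps=0$.
\item[(II)] $\delta$ is a derivation of $\ov L$. We put $A'=A$, $L'=L$, $\Lambda_0=C_0[\eps]$ and $\alpha(x)=x+\eps\delta(x)$.
\end{enumerate}
In both, $\alpha$ is a Lie homomorphism into $\Lambda_0\ov{L'}=C_0'\ov{L'}\otimes_{C_0'}\Lambda_0$. Write $\widetilde Q=Q'\otimes_{C_0'}\Lambda_0$. We first recover the scalars, by the usual extended centroid argument (compare \cite{EMO}).

\begin{lemma}\label{lsemi}
There is a ring homomorphism $\sigma:C_0\to\Lambda_0$ such that $\alpha$ extends to a $\sigma$-semilinear Lie homomorphism $C_0\ov L\to\Lambda_0\ov{L'}$. In {\rm (I)} both maps are bijective. In {\rm (II)} both reduce to the identity modulo $\eps$.
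\end{lemma}

\begin{proof}
For $c\in C_0$, the set $N_c=\{n\in\ov L:cn\in\ov L\}$ is an ideal of $\ov L$. It contains $\ov{[L,T(I)]}$ for any $*$-ideal $I$ with $cI\subseteq A$, so it is nonzero by Lemma \ref{lid}\,(d). Apply Lemma \ref{lid}\,(b) to $\alpha c\alpha^{-1}$ on $\alpha(N_c)$ in (I), and to $\delta c+c\delta$ on $N_c$ in (II). We obtain $\sigma(c)\in\Lambda_0$ with
$$\alpha(cn)=\sigma(c)\alpha(n)\qquad(n\in N_c).$$
Finite intersections of nonzero ideals are nonzero by Lemma \ref{lid}\,(a), so $\sigma$ is a ring homomorphism. If $\sum c_ix_i=0$ with $x_i\in\ov L$, then for $n\in\bigcap N_{c_i}$,
$$\Big[\sum\sigma(c_i)\alpha(x_i),\alpha(n)\Big]=\alpha\Big(\sum[x_i,c_in]\Big)=0.$$
Using Lemma \ref{lid}\,(a) and reducing twice, we get $\sum\sigma(c_i)\alpha(x_i)=0$. So the extension is well defined. In (I), the same construction for $\alpha^{-1}$ gives the inverse maps.
\end{proof}

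By a {\em lift} of $\alpha$ we mean a $*$-homomorphism $\varphi:C_0[L]\to\widetilde Q$ which extends $\sigma$ and is such that $\varphi(x)$ represents $\alpha(\ov x)$ for every $x\in L$.

\begin{lemma}\label{lnon}
If $A'$ is not GPI, then $\alpha$ has a lift.
\end{lemma}

\begin{proof}
By Lemmas \ref{lthick} and \ref{lsemi}, Theorem \ref{tlift} applies to $C_0L+C_0\subseteq C_0K+C_0$, with target $\widetilde Q$ regarded as an algebra over $C'$ or $C'[\eps]$. Let $\varphi$ be the resulting homomorphism. For $c\in C_0$, the element $\varphi(c)$ is a scalar, and $\varphi(c)\alpha(\ov x)=\alpha(c\ov x)$ shows that it equals $\sigma(c)$. By uniqueness, $\varphi$ coincides with $x\mapsto\varphi(x^*)^*$.
\end{proof}

In the remaining case idempotents appear after extending scalars, and we use Peirce decompositions, as in \cite{Mar}.

\begin{lemma}\label{lgpi}
If $A$ and $A'$ are GPI, then $\alpha$ has a lift.
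\end{lemma}

\begin{proof}
Let $F\supseteq C_0'$ be algebraically closed and put $\Lambda=\Lambda_0\otimes_{C_0'}F$, so that $\Lambda$ is $F$ or $F[\eps]$. Extending scalars along $\sigma$, set
$$R=Q\otimes\Lambda,\qquad S=S_0\otimes\Lambda,\qquad \g=(C_0L+C_0)\otimes\Lambda,\qquad \s=\s(S).$$
Define $R',S',\g',\s'$ along the inclusion $C_0'\subseteq\Lambda$. All these modules are free. In this proof a bar denotes the class modulo $\Lambda$.

The following properties hold after extending scalars to $F$, hence over $C_0$ and over $\Lambda$: $\s$ is a perfect ideal of $\g$ and generates $S$; $S$ has zero annihilators in $R$; and the symmetric elements of $R$ commuting with $S$ lie in $\Lambda$. The same is true on the primed side. By Lemma \ref{lsemi}, $\alpha$ extends to a $\Lambda$-linear isomorphism $\ov\g\to\ov{\g'}$. Lemma \ref{lheart} gives $\alpha(\ov\s)\subseteq\ov{\s'}+\eps\ov{\g'}$. Taking commutators, and arguing in the same way for $\alpha^{-1}$, we get $\alpha(\ov\s)=\ov{\s'}$.

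\smallskip
{\em Step 1: idempotents.} Choose $h\in\s$ reducing modulo $\eps$ to the idempotent of Lemma \ref{lsplit}\,(b). Then $e=h^2$ is a symmetric idempotent. Let $h'\in\s'$ represent $\alpha(\ov h)$. The operator $D_{h'}^2$ is idempotent on $\ov{\s'}$. So $h'^4+h'^2$ commutes with $[\s',\s']=\s'$ and lies in $\Lambda$. Write it as $c^2+c$ with $c\in\Lambda$. Then $e'=h'^2+c$ is a symmetric idempotent and $\alpha D_e=D_{e'}\alpha$.

Put $f=1+e$ and $f'=1+e'$. Since $D_{e'}=D_{f'}$, we may interchange $e'$ and $f'$. The rank of $S'$ modulo $\eps$ is at least $9$, so we may assume that the rank of $f'S'f'$ modulo $\eps$ is at least $5$.

Let $\s_0$ and $\s_1$ be the kernel and image of $D_e$ on $\s$. Then
\begin{gather*}
\s(eSe)+\s(fSf)\subseteq\s_0\subseteq T(eSe)\oplus T(fSf),\\
\s_1=\{m+m^*:m\in eSf\},
\end{gather*}
where we used that $m+m^*=D_h^2(m+m^*)\in\s$. The same holds on the primed side, and $\alpha(\ov{\s_i})=\ov{\s_i'}$. In particular $e'\ne0$ modulo $\eps$, and $\alpha$ induces a $\Lambda$-linear bijection $\theta:eSf\to e'S'f'$ by
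$$\alpha(\ov{m+m^*})=\ov{\theta(m)+\theta(m)^*}.$$
A submodule which is everything modulo $\eps$ is everything. Thus $SeS=SfS=S$, so $fSf$ acts faithfully on $eSf$ and $R$ acts faithfully on $Sf$. The same goes for the primed objects.

\smallskip
{\em Step 2: the corners.} We claim that $T(e'S'e')$ is solvable. It suffices to prove this modulo $\eps$, so assume $\Lambda=F$ in this paragraph. For large $n$ we have $\s_0^{(n)}=\s(fSf)$. By Lemma \ref{lsplit}\,(a), all proper ideals of its image $\ov{\s_0'^{(n)}}$ under $\alpha$ are abelian. But $\ov{\s(f'S'f')}$ is a nonabelian ideal of this image. Hence $\s_0'^{(n)}\subseteq f'S'f'+F$, and $\s(e'S'e')^{(n)}\subseteq Fe'$. This proves the claim.

Over $\Lambda$ it follows that, for large $n$, the Lie algebras $\bb=\s_0^{(n)}$ and $\bb'=\s_0'^{(n)}$ lie in $fSf$ and $f'S'f'$. They generate these rings, since they do so modulo $\eps$. They meet $\Lambda$ trivially, so $\alpha$ gives a bijection $b\mapsto b'$ between them. From $[b,m+m^*]=mb+(mb)^*$ we get $\theta(mb)=\theta(m)b'$. By faithfulness, $b\mapsto b'$ extends to an isomorphism $\psi:fSf\to f'S'f'$ with
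$$\theta(mr)=\theta(m)\psi(r)\qquad(m\in eSf,\ r\in fSf).$$
It preserves $*$ because $\bb$ and $\bb'$ consist of symmetric elements.

\smallskip
{\em Step 3: an isometry.} For $m,n\in eSf$ put $\gamma=\psi(m^*n)+\theta(m)^*\theta(n)$. The element $[m+m^*,n+n^*]$ acts on $\s_1\cong eSf$ by
$$p\mapsto(mn^*+nm^*)p+p(m^*n+n^*m).$$
Transport this operator by $\theta$ and compare it with the same formula for $\theta(m),\theta(n)$. The left multiplications commute with the right action of the corner. Hence so does the right multiplication by $\gamma+\gamma^*$, and this element is central in $f'S'f'$. Replacing $n$ by $nr$ replaces $\gamma$ by $\gamma\psi(r)$. Using Lemma \ref{lsplit}\,(c) and reducing twice, we get $\gamma=0$. So the bijection $\Theta=\theta\oplus\psi:Sf\to S'f'$ satisfies
$$\Theta(u)^*\Theta(v)=\psi(u^*v),\qquad\Theta(ur)=\Theta(u)\psi(r)$$
for $u,v\in Sf$ and $r\in fSf$.

\smallskip
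{\em Step 4: the homomorphism.} Regard $R$ and $R'$ as rings of operators on $Sf$ and $S'f'$, and put $\varphi(x)=\Theta x\Theta^{-1}$. Then $\varphi(uv^*)=\Theta(u)\Theta(v)^*$, so $\varphi$ restricts to a $*$-isomorphism $S\to S'$. It agrees with $\theta$ on $eSf=eSf\cdot fSf$. The ideal $\s_1+[\s_1,\s_1]$ equals $\s$ by Lemma \ref{lsplit}\,(a). Hence $\varphi$ induces $\alpha$ on $\ov\s$.

Let $x\in L$, and let $x'\in\Lambda_0L'$ represent $\alpha(\ov x)$. The operator $c=\varphi(x)+x'$ satisfies $[c,\s']\subseteq\Lambda$, so it commutes with $\s'$ and with $S'$. It is also self-adjoint and commutes with the right action of $f'S'f'$. Using Lemma \ref{lsplit}\,(d) and reducing twice, we get $c\in\Lambda$.

It remains to show that $c\in\Lambda_0$. Scalars do not affect commutators, so $\varphi([L,L])\subseteq\widetilde Q$. By Lemma \ref{lid}, the Lie ideal $[L,L]$ is noncentral and $\langle[L,L]\rangle$ contains a nonzero ideal $I$ of $A$. For $0\ne r\in I$, both $\varphi(r)$ and $c\varphi(r)=\varphi(xr)+x'\varphi(r)$ lie in $\widetilde Q$. Since $\varphi(r)\ne0$ modulo $\eps$, this forces $c\in\Lambda_0$. Thus $\varphi$ restricts to a lift.
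\end{proof}

The main theorem now follows.

\begin{theorem}\label{tmain}
Let $A$ and $A'$ be prime rings with involution of characteristic $2$ such that $\dim_CAC>64$ and $\dim_{C'}A'C'>64$. Let $L$ and $L'$ be noncentral Lie ideals of $K(A)$ and $K(A')$. Then:
\begin{enumerate}
\item[{\rm (i)}] Every isomorphism of Lie rings $\ov L\to\ov{L'}$ is standard.
\item[{\rm (ii)}] Every derivation of the Lie ring $\ov L$ is standard.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) we may replace $\alpha$ by its inverse. So we may assume that either $A'$ is not GPI or both rings are GPI. By Lemmas \ref{lnon} and \ref{lgpi}, there is a lift $\varphi$ in both situations (I) and (II). For $x\in L$ the element $\varphi(x)$ is symmetric, so it lies in $\Lambda_0L'+\Lambda_0$.

(i) Clearly $\varphi$ maps $C_0[L]$ onto $C_0'[L']$. Suppose $\varphi(q)=0$ with $q\ne0$. By Lemma \ref{lid}\,(c), there is a nonzero ideal $I$ of $A$ with $I\subseteq\langle L\rangle$ and $Iq\subseteq A$. Then $\ker\varphi$ contains the nonzero $*$-ideal $I_1=IqI+(IqI)^*$ of $A$. So $\alpha$ vanishes on $\ov{[L,T(I_1)]}$, contrary to Lemma \ref{lid}\,(d).

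(ii) Write $\varphi=\varphi_0+\eps d$ with maps $\varphi_0,d:C_0[L]\to C_0[L]$. The homomorphism $\varphi_0$ is the identity on $L$ modulo $C_0$. So it is the identity on $[L,L]$, and hence on a nonzero ideal $I$ of $A$. From $\varphi_0(x)r=\varphi_0(xr)=xr$ for $x\in L$ and $r\in I$, we see that it is the identity on $L$. It also fixes $C_0$. Therefore $d$ is a derivation. It commutes with $*$ and induces $\delta$.
\end{proof}

By Example \ref{etri}, the bound in (i) cannot be lowered. We conclude by stating the result for simple rings, the setting of Herstein's original questions. In this case $C$ is the centroid of $A$.

\begin{corollary}
Let $A$ and $A'$ be simple rings with involution of characteristic $2$, each of dimension greater than $64$ over its centroid. Let $L$ and $L'$ be noncentral Lie ideals of $K$ and $K'$, for instance $K$ and $K'$, or $[K,K]$ and $[K',K']$.
\begin{enumerate}
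\item[{\rm (a)}] Every isomorphism $L/Z(L)\to L'/Z(L')$ is induced by a $*$-isomorphism $A\to A'$. Every derivation of $L/Z(L)$ is induced by a derivation of $A$.
\item[{\rm (b)}] Every isomorphism $L\to L'$ is the sum of the restriction of a $*$-isomorphism $A\to A'$ and an additive central map vanishing on $[L,L]$. Every derivation of $L$ is the sum of the restriction of a derivation of $A$ and such a central map.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lid}, $Z(L)=L\cap C$ and $C_0[L]=A+C_0$. The smallest nonzero ideal of this ring is $A=A^2$. So the isomorphism in Theorem \ref{tmain} maps $A$ onto $A'$, and the derivation preserves $A$. This proves (a). A map as in (b) preserves centers, so (a) applies to the map it induces on the quotients. Its difference from the associative map has central values, and therefore vanishes on commutators.
\end{proof}

\end{document}
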